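\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.30in,vmargin=1.04in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\PGU}{PGU}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title[Plane models of Hermitian quotients]
{Plane models for Galois quotients of the Hermitian curve by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a subgroup of $\PGU(3,q)$, acting on the Hermitian function
field $H$. Ma and Wang constructed generators $U,V$ of $H^G$ having a
single pole, of coprime orders $a$ and $b$, and obtained the equation
between them from a triangular linear system. We give a simpler proof
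of their theorem. Counting the poles of $U,V$ in $H$ confines the
equation to a rectangle of monomials. Only two monomials of this
rectangle have the same pole order, and this one fact gives the shape,
absolute irreducibility, uniqueness and coefficients of the equation.
No ramification theory, integral closure or theory of constant field
extensions is needed, and the argument is valid over every field.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}
Let $k=\F_{q^2}$, where $q$ is a prime power. The equation
$y^q+y=x^{q+1}$ defines the \emph{Hermitian function field} $H=k(x,y)$,
on which $\PGU(3,q)$ acts as the full group of $k$-automorphisms.
The number of rational places of $H$ meets the Hasse--Weil upper bound,
and this property passes to $H^G$ for each $G\le\PGU(3,q)$
\cite{Lachaud}. The curves with function fields $H^G$, the
\emph{Galois quotients} of the Hermitian curve, are therefore a
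principal source of maximal curves.

Their genera were studied by Garcia, Stichtenoth and Xing \cite{GSX},
and Montanucci and Zini listed all of them when $q\equiv1\pmod4$
\cite{MZ}. Equations were first found family by family. Cossidente,
Korchm\'aros and Torres treated groups of prime order \cite{CKT}, and
Ma and Wang treated groups with a fixed rational place \cite{MWdec}.
Ma and Wang then found one construction that applies to all subgroups
\cite{MW}. The purpose of this note is to simplify the proof of their
main theorem.

We recall the construction. Let $G\le\PGU(3,q)$ and $F=H^G$. There is a
rational place $P_\infty$ of $H$ with $(x)_\infty=qP_\infty$ and
$(y)_\infty=(q+1)P_\infty$ \cite[Proposition~6.4.1]{Sti}. Denote its
restriction to $F$ by $Q_\infty$, and denote by $S$, $G_x$, $G_y$ the
stabilizers in $G$ of $P_\infty$, $x$, $y$. For $t=x,y$, let $A_t$ be
the product of the distinct functions $s(t)$ with $s\in S$. As $S$
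fixes $A_t$, the sums
\begin{equation}\label{eq:generators}
 U=\sum_{gS\in G/S}g(A_x),\qquad V=\sum_{gS\in G/S}g(A_y)
\end{equation}
are well defined and lie in $F$. Finally, put
\[
 a=\frac{q}{|G_x|},\qquad b=\frac{q+1}{|G_y|},\qquad
 e=|S|,\qquad \pi=\frac xy,
\]
so that $\pi$ is a local parameter at $P_\infty$.

\begin{theorem}[{\cite[Theorem~1.1]{MW}}]\label{thm:main}
For every $G\le\PGU(3,q)$, both $a$ and $b$ are positive integers,
$\gcd(a,b)=1$, and the following hold.
\begin{enumerate}
\item The functions $U,V$ generate $F$ over $k$. As elements of $F$,
they have pole divisors $aQ_\infty$ and $bQ_\infty$.
\item Exactly one absolutely irreducible $\Phi\in k[T_1,T_2]$ is monic
in $T_2$ and vanishes at $(U,V)$. It has total degree
$\max(a,b)\le q+1$. Its coefficients form the unique solution of a
triangular system of $(a+1)(b+1)/2$ linear equations, which depends
only on the Laurent series of $U,V$ at $P_\infty$ modulo
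$\pi^{eab}k[[\pi]]$.
\end{enumerate}
\end{theorem}

The proof in \cite[Section~2]{MW} draws on three parts of the theory
of function fields. Ramification theory
\cite[Theorem~3.8.2]{Sti} carries the pole divisors from $H$ down to
$F$. Integral closure \cite[Theorem~3.2.6 and Proposition~3.3.1]{Sti}
makes the equation monic. The theory of constant field extensions
\cite[Corollary~3.6.8]{Sti} makes it absolutely irreducible.

We remove all three. We compute the degrees $[F:k(U)]=a$ and
$[F:k(V)]=b$ directly in $H$, before considering any place of $F$, and
deduce the pole divisors from them. We then use the two degrees
together, to place every irreducible relation in the rectangle
$\deg_{T_1}\le b$, $\deg_{T_2}\le a$. In this rectangle the leading
poles can cancel only between the corners $T_1^b$ and $T_2^a$, and all
of part~(2) follows. Apart from Gauss's lemma and Artin's equality
$[H:F]=|G|$, the proof quotes only the formula \eqref{eq:degree} for
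the degree of a pole divisor, which \cite{MW} also uses.

From \cite{MW} we keep the observation that the summands in
\eqref{eq:generators} have different poles, the deduction of
$F=k(U,V)$ from coprime degrees, and the linear system together with
the count of its equations. A degree count like ours is applied to
coset sums on the projective line in \cite[Section~3.2]{MWkum}. The
shape \eqref{eq:shape} of the equation is classical: it appears in the
Weierstrass canonical form (see \cite[Section~3.1]{KMP}) and in Miura's
$C_{ab}$ curves, and Yang \cite{Yang} computed equations of this shape
for modular curves from series expansions. Lemma~\ref{lem:rectangle}
is an instance of the familiar Newton polygon argument; see \cite{Gao}
for related irreducibility criteria. No result of these papers is
assumed below.

Section~\ref{sec:poles} proves the assertions on $a,b$ and part~(1) of
Theorem~\ref{thm:main}. Sections~\ref{sec:equation}
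and~\ref{sec:coefficients} prove part~(2), with slightly shorter
expansions than the theorem allows. Remark~\ref{rem:general} removes
the hypothesis of a perfect constant field from the general form of
the theorem in \cite{MW}.

\section{Generators and their equation from two degrees}

Write $v_P$ for the normalized valuation at a place $P$. Since
$P_\infty$ is rational, Laurent expansion embeds $H$ in $k((\pi))$, and
$v_{P_\infty}$ becomes the order in $\pi$. If $E/k$ is a function field
with full constant field $k$ and $f\in E\setminus k$, then the pole
divisor $(f)^E_\infty$ of $f$ in $E$ satisfies
\begin{equation}\label{eq:degree}
 \deg\,(f)^E_\infty=[E:k(f)]
\end{equation}
by \cite[Theorem~1.4.11]{Sti}. We apply this to $E=H$ and $E=F$.

\subsection{Degrees and poles of the generators}\label{sec:poles}

\begin{lemma}\label{lem:degrees}
The functions $U,V$ have poles of orders $ea,eb$ at $P_\infty$, and
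\[
 [F:k(U)]=a,\qquad [F:k(V)]=b.
\]
\end{lemma}
\begin{proof}
An automorphism fixing $x$ fixes its pole, so $G_x\le S$. Hence $A_x$
is a product of $e/|G_x|$ functions with pole divisor $qP_\infty$, and
$g(A_x)$ has a single pole, of order $ea$, at $gP_\infty$. The $|G|/e$
rational places $gP_\infty$ are distinct, so
\[
 (U)^H_\infty=ea\sum_{gS\in G/S}gP_\infty .
\]
By \eqref{eq:degree}, $[H:k(U)]=|G|\,a$. Now divide by $[H:F]=|G|$.
The same argument applies to $V$.
\end{proof}

Being field degrees, $a$ and $b$ are positive integers. They divide $q$
and $q+1$, respectively, so they are coprime. The degree $[F:k(U,V)]$
divides both, and therefore $F=k(U,V)$.

At $P_\infty$ the function $U$ has a pole and $U^b/V^a$ is a unit. The
same is then true at the restriction $Q_\infty$, that is,
$b\,v_{Q_\infty}(U)=a\,v_{Q_\infty}(V)<0$. By coprimality, the pole
orders of $U,V$ at $Q_\infty$ are positive multiples of $a,b$. Thus
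\[
 (U)^F_\infty\ge aQ_\infty,\qquad (V)^F_\infty\ge bQ_\infty.
\]
The left sides have degrees $a$ and $b$ by \eqref{eq:degree}, so both
inequalities are equalities. This proves Theorem~\ref{thm:main}(1).

\subsection{The equation}\label{sec:equation}
Give $T_1^iT_2^j$ the \emph{weight} $ai+bj$, and consider the rectangle
\[
 \R=\{T_1^iT_2^j:0\le i\le b,\ 0\le j\le a\}.
\]
Polynomials over an algebraic closure $\bar k$ of $k$ are evaluated at
$(U,V)$ in the field $\bar k((\pi))$.

\begin{lemma}\label{lem:rectangle}
The only two distinct monomials of equal weight in $\R$ are $T_1^b$ and
$T_2^a$. If a nonzero $\Psi\in\bar k[T_1,T_2]$ is supported on $\R$ and
$\Psi(U,V)=0$, then
\begin{equation}\label{eq:shape}
 \Psi=\alpha T_2^a+\beta T_1^b+(\text{terms of weight less than }ab),
 \qquad \alpha\beta\ne0.
\end{equation}
\end{lemma}
\begin{proof}
Suppose $ai+bj=ai'+bj'$ with $i>i'$. Then $b\mid i-i'$, so in $\R$ we
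must have $i-i'=b$ and $j'-j=a$. This forces $(i,j)=(b,0)$ and
$(i',j')=(0,a)$.

By Lemma~\ref{lem:degrees}, the value at $(U,V)$ of a monomial of
weight $w$ has order $-ew$ in $\pi$. A single term of lowest order
cannot cancel, so the largest weight in $\Psi$ occurs at least twice.
The monomials of that weight are therefore $T_1^b$ and $T_2^a$.
\end{proof}

As $V$ is algebraic over $k(U)$, some irreducible $\Phi\in k[T_1,T_2]$
vanishes at $(U,V)$. Any such $\Phi$ involves both variables, because
$U$ and $V$ are transcendental over $k$. By Gauss's lemma,
$\Phi(U,T_2)$ is irreducible over $k(U)$ and $\Phi(T_1,V)$ is
irreducible over $k(V)$. Since $F=k(U,V)$, this gives
\begin{equation}\label{eq:bidegree}
 \deg_{T_2}\Phi=[F:k(U)]=a,\qquad \deg_{T_1}\Phi=[F:k(V)]=b.
\end{equation}
Thus $\Phi$ and all its factors over $\bar k$ are supported on $\R$.
We apply Lemma~\ref{lem:rectangle} three times.

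First, $\Phi$ has the form \eqref{eq:shape}. We scale it so that
$\alpha=1$, which makes it monic in $T_2$. Its total degree is
$\max(a,b)\le q+1$, because $T_1^b$ and $T_2^a$ occur and every
monomial $T_1^iT_2^j$ of $\Phi$ satisfies
$\min(a,b)(i+j)\le ai+bj\le ab$.

Next, if $\Phi=\Psi_1\Psi_2$ over $\bar k$, then one factor vanishes at
$(U,V)$ and so contains both $T_1^b$ and $T_2^a$. By
\eqref{eq:bidegree} the other factor is constant. Hence $\Phi$ is
absolutely irreducible.

Finally, let $\Phi'\in k[T_1,T_2]$ be another irreducible relation that
is monic in $T_2$. It also satisfies \eqref{eq:bidegree}, so
$\Phi-\Phi'$ is a relation supported on $\R$ in which $T_2^a$ does not
occur. Hence $\Phi'=\Phi$.

\subsection{Computation of the coefficients}\label{sec:coefficients}
Of the $(a+1)(b+1)$ monomials in $\R$, two have weight $ab$. Half of
the others have smaller weight, since the involution
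$M\mapsto T_1^bT_2^a/M$ of $\R$ changes the weight $w$ to $2ab-w$.
Apart from $T_2^a$, there are thus $N=(a+1)(b+1)/2$ monomials
$M_1,\dots,M_N$ of weight at most $ab$. By Lemma~\ref{lem:rectangle}
we can number them so that their weights satisfy
$ab=w_1>\dots>w_N=0$. Write $\Phi=T_2^a+\sum_{s=1}^Nc_sM_s$.

The series $U_0=\pi^{ea}U$ and $V_0=\pi^{eb}V$ are units of $k[[\pi]]$.
Multiplying $\Phi(U,V)=0$ by $\pi^{eab}$ gives
\begin{equation}\label{eq:system}
 \sum_{s=1}^Nc_s\,\pi^{n_s}M_s(U_0,V_0)=-V_0^a,
 \qquad n_s=e(ab-w_s).
\end{equation}
The series multiplying $c_s$ has order exactly $n_s$, and
$0=n_1<\dots<n_N=eab$. Comparing the coefficients of
$\pi^{n_1},\dots,\pi^{n_N}$ in \eqref{eq:system} therefore gives $N$
linear equations for $c_1,\dots,c_N$, whose matrix is lower triangular
with nonzero diagonal. They involve $U_0,V_0$ only modulo
$\pi^{eab+1}$, that is,
\[
 U\bmod\pi^{eab-ea+1}k[[\pi]]\qquad\text{and}\qquad
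 V\bmod\pi^{eab-eb+1}k[[\pi]].
\]
Both exponents are at most $eab$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:general}
The Hermitian equation entered only through the pole divisors of $x$
and $y$. Let $k$ be any field, let $E/k$ be a function field with a
rational place $P$, and let $x,y\in E$ have pole divisors $mP,nP$ with
$m,n>0$ coprime. The full constant field of $E$ embeds in the residue
field of $P$, so it equals $k$ and \eqref{eq:degree} applies. For every
finite $G\le\operatorname{Aut}_k(E)$, the proof above then gives
Theorem~\ref{thm:main} with $a=m/|G_x|$, $b=n/|G_y|$, any local
parameter $\pi$ at $P$, and the degree bound $\max(m,n)$ in place of
$q+1$. For perfect $k$ this was observed in \cite[Section~2.2]{MW}.
\end{remark}

\section*{Declaration of AI use}
This note was written by Claude, an AI model. The construction
\eqref{eq:generators} and Theorem~\ref{thm:main} are due to Liming Ma
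and Yipeng Wang, who had no part in writing it.

\end{document}
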